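\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\conv}{conv}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{On the Components of Fano Schemes of Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_\A$ be the projective toric variety of a lattice point configuration $\A$. A theorem of Ilten and Zotine matches the irreducible components of the Fano scheme $\bF_k(X_\A)$ with the maximal Cayley structures of length at least $k$. We give a short proof, valid for every $\A$ and in every characteristic. It rests on one criterion for a $k$-plane to belong to the family attached to a Cayley structure, which we prove by moving a single point of the plane.
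\end{abstract}
\maketitle

\section{Introduction}
The $k$-planes lying on a projective variety $X\subset\PP^n$ form a closed subscheme $\bF_k(X)$ of the Grassmannian, called the $k$th Fano scheme of $X$. For general hypersurfaces and complete intersections these schemes have a classical theory, see for instance \cite{AK77,DM98}. For the toric variety $X_\A$ of a finite set of lattice points $\A$, their irreducible components were determined by Ilten and Zotine \cite{IZ17}.

In this article, we give a short proof of their theorem. A \emph{Cayley structure of length $l$} is a map $\pi$ from a face of $\A$ onto the standard basis of $\ZZ^{l+1}$ which respects affine relations. Cayley structures are partially ordered, and each one of length at least $k$ defines an irreducible family $Z_{\pi,k}$ of $k$-planes on $X_\A$, see \S\ref{sec:cayley}.

\begin{mainthm}[Ilten--Zotine; Theorem \ref{thm:main}]
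Let $k\geq 1$. The map $\pi\mapsto Z_{\pi,k}$ is a bijection from the maximal Cayley structures of length at least $k$ to the irreducible components of $\bF_k(X_\A)$, taken with their reduced structure.
\end{mainthm}

Three things have to be shown: the families $Z_{\pi,k}$ cover the Fano scheme; $\pi'\preceq\pi$ implies $Z_{\pi',k}\subset Z_{\pi,k}$; and this containment in turn implies $\pi'\preceq\pi$. A plane $L\subset X_\A$ has a Cayley structure $\pi_L$, which records the coordinates that become proportional on $L$. We read off all three statements from the formula
\begin{equation}\label{eqn:main}
Z_{\pi,k}=\{[L]\in\bF_k(X_\A)\mid \pi_L\preceq\pi\}.
\end{equation}
The inclusion $\subset$ holds because $\pi_L\preceq\pi$ is a closed condition. For the other inclusion, we write $L$ in terms of one of its points $p$, and then let $p$ vary.

Cayley structures were related to covering families of lines by Casagrande and Di Rocco \cite{CDR08}, and to covering families of $k$-planes by Ito \cite{Ito15}. The construction of $\pi_L$, and the proof by unique factorization that it is a Cayley structure, are taken from \cite[Lemmas 5.1 and 5.2]{IZ17}. Ilten and Zotine go on to describe affine charts of $Z_{\pi,k}$ by explicit semigroups, and prove the covering statement by checking the binomial equations of such a chart at $[L]$ \cite[\S\S4--5]{IZ17}. Containments are treated separately in \cite[Proposition 4.6]{IZ17}. There, one implication is left to the reader, and the other uses the charts at torus fixed points.

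Furukawa and Ito proved the covering statement independently over $\mathbb{C}$ \cite[Theorem 3.4 and Corollary 3.8]{FI21}. They take $L$ through the identity of the torus, and evaluate there to see that proportional coordinates on $L$ are equal \cite[Claim 3.6]{FI21}. We borrow this device. Ilten and Levinson use a related factorization for rational curves \cite[\S3.2]{IL23}. Both arguments work in the torus orbit containing the general point of the plane or curve. For planes they thus yield $[L]\in Z_{\pi_L,k}$, and the comparison of different families remains to be done.

Our contribution is the observation that the evaluation argument can be run for any $\pi\succeq\pi_L$, with $p$ allowed to lie in the toric boundary. The covering statement and the passage from a face to a smaller face then become one step. We need no charts of $Z_{\pi,k}$, no fixed points, and no one-parameter subgroups. As a statement, \eqref{eqn:main} is implicit in \cite[proof of Theorem 8.1]{IZ17}, see also \cite[Theorem 2.3]{IK22}. There it is a consequence of the arguments just described, whereas we prove it directly.

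The proof occupies \S\ref{sec:comps} and \S\ref{sec:proof}, and relies on none of the results above. In \S\ref{sec:intersect} we note two more consequences of \eqref{eqn:main}.

\section{Background and Notation}\label{sec:background}
\subsection{Toric Varieties}
The ground field $\KK$ is algebraically closed, of any characteristic. Fix a lattice $M$ and a subset $\A\subset M$ with $n+1$ elements. We index the coordinates $x_u$ of $\PP^n=\PP(\KK^\A)$ by $u\in\A$, and write $\widehat Y\subset\KK^\A$ for the affine cone over $Y\subset\PP^n$. The torus $T=\Hom(M,\KK^*)$ acts by $(t\cdot x)_u=t(u)x_u$.

An \emph{affine relation} on a non-empty subset $\tau\subset\A$ is an equality
\[
\sum_{u\in\tau}a_uu=\sum_{u\in\tau}b_uu,\qquad\text{where } a_u,b_u\in\ZZ_{\geq0}\text{ and }\sum a_u=\sum b_u.
\]
The corresponding binomials $\prod x_u^{a_u}-\prod x_u^{b_u}$ define the toric variety $X_\tau$ inside the coordinate subspace $\PP(\KK^\tau)\subset\PP^n$. It is $T$-invariant, and need not be normal. Let $\one_\tau\in\widehat X_\tau$ be the vector with entries $1$ on $\tau$ and $0$ elsewhere. We call $\tau$ a \emph{face} of $\A$ if it consists of all points of $\A$ on some face of $\conv\A$, possibly $\conv\A$ itself.

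We use three textbook facts, cf.~\cite[\S2.1 and \S3.A]{CLS11}. Since that reference works over $\mathbb{C}$, we recall the proofs.

\begin{lemma}\label{lemma:toric}
Let $\tau$ be a face of $\A$.
\begin{enumerate}
\item $X_\tau=X_\A\cap\PP(\KK^\tau)$.
\item The orbit $T\cdot[\one_\tau]$ is dense in $X_\tau$.
\item For any $[p]\in X_\A$, the support $\{u\mid p_u\neq0\}$ is a face of $\A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $\tau$ is a face, one side of an affine relation on $\A$ involves only points of $\tau$ exactly when the other side does. So each binomial of $\A$ either is a binomial of $\tau$ or vanishes on $\KK^\tau$.

(2) By linear independence of characters, a form on $\KK^\tau$ vanishing on the orbit is a linear combination of binomials of $\tau$.

(3) Let $\sigma$ be the support and $\omega$ the smallest face containing it. The barycenter of $\sigma$ is in the relative interior of $\conv\omega$, so it is a convex combination of all points of $\omega$ with positive rational coefficients. Clearing denominators gives a binomial whose two terms involve exactly the variables of $\sigma$ and of $\omega$, respectively. The first term is non-zero at $p$, hence so is the second. Thus $\sigma=\omega$.
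\end{proof}

\subsection{Fano Schemes}
Only the reduced structure of $\bF_k(X_\A)$ matters here, so we treat it as the closed subset of the Grassmannian $\Gr(k,n)$ consisting of the points $[L]$ with $L\subset X_\A$. The \emph{coordinate forms} of a linear subspace $L\subset\PP^n$ are the restrictions
\[
y_u=x_u|_{\widehat L},\qquad u\in\A.
\]
They span the dual of $\widehat L$. If a basis of $\widehat L$ is written as the rows of a matrix, then the $y_u$ are its columns. We call $p\in\widehat L$ \emph{general} if $p_u\neq0$ whenever $y_u\neq0$. General vectors exist because $\KK$ is infinite.

\section{Cayley Structures and Main Result}\label{sec:cayley}
The definitions in this section are those of \cite[\S3]{IZ17}. Let $\Delta_l=\{e_0,\ldots,e_l\}$ be the standard basis of $\ZZ^{l+1}$.

\begin{defn}
A \emph{Cayley structure of length $l$} is a surjection $\pi:\tau\to\Delta_l$, with $\tau$ a face of $\A$, such that $\sum a_u\pi(u)=\sum b_u\pi(u)$ for every affine relation on $\tau$.
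\end{defn}

We identify Cayley structures which agree up to a permutation of $\Delta_l$. Given $\pi:\tau\to\Delta_l$ and $\pi':\tau'\to\Delta_{l'}$, we write $\pi'\preceq\pi$ if $\tau'$ is a face of $\tau$ and $\pi'=\rho\circ\pi|_{\tau'}$ for some surjection $\rho:\Delta_l\to\Delta_{l'}$. Equivalently,
\begin{equation}\label{eqn:order}
\tau'\subset\tau,\quad\text{and}\quad \pi'(u)=\pi'(v)\ \text{ for all }u,v\in\tau'\text{ with }\pi(u)=\pi(v).
\end{equation}
Indeed, a face of $\A$ contained in $\tau$ is a face of $\tau$, and \eqref{eqn:order} defines a surjection $\pi(\tau')\to\Delta_{l'}$, which we may extend arbitrarily to $\Delta_l$. The Cayley structures form a finite poset under $\preceq$.

For a Cayley structure $\pi:\tau\to\Delta_l$, let $L_\pi$ be the $l$-plane with
\[
\widehat L_\pi=\{x\in\KK^\tau\mid x_u=x_v\text{ whenever }\pi(u)=\pi(v)\}.
\]
The binomials of $\tau$ vanish on it by the definition of a Cayley structure, so $L_\pi\subset X_\tau\subset X_\A$. Let $Z_\pi$ be the closure of $T\cdot[L_\pi]$ in $\bF_l(X_\A)$. For $k\leq l$, set
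\[
Z_{\pi,k}=\{[L]\in\Gr(k,n)\mid L\subset L'\text{ for some }[L']\in Z_\pi\}\subset\bF_k(X_\A).
\]
This is the image of a Grassmann bundle over the irreducible projective variety $Z_\pi$. Hence $Z_{\pi,k}$ is closed and irreducible.

\begin{thm}[{\cite[Theorem 3.4]{IZ17}}]\label{thm:main}
Let $k\geq1$. The map $\pi\mapsto Z_{\pi,k}$ is a bijection from the maximal Cayley structures of length at least $k$ to the irreducible components of $\bF_k(X_\A)$, taken with their reduced structure.
\end{thm}
\noindent The proof is completed in \S\ref{sec:proof}, once we have identified the members of $Z_{\pi,k}$.

\begin{ex}\label{ex:scroll}
Let $\A$ consist of the columns $u_1,\ldots,u_5$ of
\[
\begin{pmatrix}0&1&0&1&2\\0&0&1&1&1\end{pmatrix},
\]
so that $X_\A\subset\PP^4$ is a cubic scroll. There are four Cayley structures of positive length. One is the map $\pi:\A\to\Delta_1$ with fibers $\{u_1,u_2\}$ and $\{u_3,u_4,u_5\}$. The others are the bijections of the edges $\{u_1,u_3\}$, $\{u_2,u_5\}$, $\{u_1,u_2\}$ with $\Delta_1$. The first two of these lie below $\pi$, and the last does not. So $\bF_1(X_\A)$ has two components: the ruling, and a point given by the directrix.
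\end{ex}

\section{Geometry of $Z_{\pi,k}$}\label{sec:comps}
\begin{prop}\label{prop:member}
Let $\pi:\tau\to\Delta_l$ be a Cayley structure with $l\geq k$, and let $L\subset X_\A$ be a $k$-plane with coordinate forms $y_u$. Then $[L]\in Z_{\pi,k}$ if and only if
\begin{equation}\label{eqn:test}
\begin{gathered}
y_u=0\ \text{ for all }u\notin\tau,\text{ and}\\
y_u,y_v\ \text{ are linearly dependent for all }u,v\in\tau\text{ with }\pi(u)=\pi(v).
\end{gathered}
\end{equation}
\end{prop}
\begin{proof}
Condition \eqref{eqn:test} makes sense for linear subspaces of any dimension. It asks that some entries and some $2\times2$ minors of a matrix vanish, so it is closed on each Grassmannian. It holds for every $t\cdot L_\pi$, hence for every member of $Z_\pi$. It is inherited by subspaces, so it holds for every member of $Z_{\pi,k}$.

Conversely, assume \eqref{eqn:test} and choose a general $p\in\widehat L$. Then $[p]\in X_\tau$ by Lemma \ref{lemma:toric}(1). Fix $e\in\Delta_l$, and consider the forms $y_u/p_u$ with $\pi(u)=e$ and $y_u\neq0$. They are proportional and take the value $1$ at $p$, so they all equal a single form $f_e$. If there are no such $u$, put $f_e=0$. Then
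\begin{equation}\label{eqn:factor}
y_u=p_uf_{\pi(u)}\qquad\text{for all }u\in\tau,
\end{equation}
where in the case $y_u=0$ we use that $p_u=y_u(p)=0$.

Now we keep the forms $f_e$ and move $p$. For $[q]\in X_\tau$, consider the linear map
\[
\phi_q:\widehat L\to\KK^\tau,\qquad z\mapsto\bigl(q_uf_{\pi(u)}(z)\bigr)_{u\in\tau}.
\]
On the open set $U\subset X_\tau$ where $\phi_q$ is injective, taking its image defines a morphism $\Phi:U\to\Gr(k,n)$. By \eqref{eqn:factor}, $\phi_p$ is the inclusion of $\widehat L$, so $[p]\in U$ and $\Phi([p])=[L]$. For $q=t\cdot\one_\tau$, the image of $\phi_q$ lies in $t\cdot\widehat L_\pi$. Thus $\Phi$ maps $U\cap (T\cdot[\one_\tau])$ into $Z_{\pi,k}$. This subset of $U$ is dense by Lemma \ref{lemma:toric}(2), and $Z_{\pi,k}$ is closed. Hence $[L]\in\Phi(U)\subset Z_{\pi,k}$.
\end{proof}

\begin{ex}
Take $\pi$ as in Example \ref{ex:scroll}, and let $L$ be the boundary line $X_{\{u_2,u_5\}}$, with $p=(0,1,0,0,1)$. Then $\Phi([q])$ is the line spanned by the rows of
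\[
\begin{pmatrix}q_1&q_2&0&0&0\\0&0&q_3&q_4&q_5\end{pmatrix}.
\]
For $[q]$ in the dense orbit this is a translate of $L_\pi$, and for $q=p$ it is $L$.
\end{ex}

\section{Proof of Main Result}\label{sec:proof}
Fix $k\geq1$. For a $k$-plane $L\subset X_\A$, let $\tau_L=\{u\in\A\mid y_u\neq0\}$. Sort the forms $y_u$, $u\in\tau_L$, into classes of proportional forms, numbered $0,\ldots,m$. Define $\pi_L:\tau_L\to\Delta_m$ by sending $u$ to $e_i$ if $y_u$ is in the $i$th class.

\begin{lemma}\label{lemma:cayley}
The maps $\pi_L$, for $[L]\in\bF_k(X_\A)$, are exactly the Cayley structures of length at least $k$.
\end{lemma}
\begin{proof}
The set $\tau_L$ is the support of a general vector of $\widehat L$, so it is a face by Lemma \ref{lemma:toric}(3). The $y_u$ span a space of dimension $k+1$, so $m\geq k$. An affine relation on $\tau_L$ gives an identity $\prod y_u^{a_u}=\prod y_u^{b_u}$ of non-zero polynomials on $\widehat L$. By unique factorization, each class contributes the same number of factors to both sides. This says that $\sum a_u\pi_L(u)=\sum b_u\pi_L(u)$, so $\pi_L$ is a Cayley structure.

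Conversely, let $\pi:\tau\to\Delta_l$ be a Cayley structure with $l\geq k$. Pick $c\in\widehat L_\pi$ taking distinct values on distinct fibers of $\pi$. As $1\leq k\leq l$, there is a $k$-plane $L\subset L_\pi$ with $\one_\tau,c\in\widehat L$. Then $\tau_L=\tau$, and $y_u=y_v$ if $\pi(u)=\pi(v)$. If $\pi(u)\neq\pi(v)$, then $y_u$ and $y_v$ are not proportional, since their values on $\one_\tau$ and $c$ are $(1,c_u)$ and $(1,c_v)$. Hence $\pi_L=\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\pi$ and $\pi'$ denote Cayley structures of length at least $k$. By \eqref{eqn:order}, condition \eqref{eqn:test} says precisely that $\pi_L\preceq\pi$. So Proposition \ref{prop:member} is formula \eqref{eqn:main}:
\[
Z_{\pi,k}=\{[L]\in\bF_k(X_\A)\mid\pi_L\preceq\pi\}.
\]
In particular $[L]\in Z_{\pi_L,k}$, so the finitely many closed irreducible sets $Z_{\pi,k}$ cover $\bF_k(X_\A)$. The irreducible components are therefore the maximal ones among them.

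If $\pi'\preceq\pi$, then $Z_{\pi',k}\subset Z_{\pi,k}$ by transitivity. If $Z_{\pi',k}\subset Z_{\pi,k}$, use Lemma \ref{lemma:cayley} to choose $L$ with $\pi_L=\pi'$. Then $[L]\in Z_{\pi',k}\subset Z_{\pi,k}$, so $\pi'\preceq\pi$. Thus $\pi\mapsto Z_{\pi,k}$ is an isomorphism of posets onto its image, and matches maximal elements with maximal elements. Finally, length cannot decrease when going up in the order. So $\pi$ is maximal among Cayley structures of length at least $k$ if and only if it is maximal among all of them.
\end{proof}

\begin{rem}
The hypothesis $k\geq1$ was used only to pass a $k$-plane through two points. It cannot be dropped: in Example \ref{ex:scroll} there are two maximal Cayley structures, while $\bF_0(X_\A)=X_\A$ is irreducible.
\end{rem}

\section{Intersections and Equations}\label{sec:intersect}
In this section $k\geq 1$, and all Cayley structures have length at least $k$.

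\begin{cor}[{\cite[Theorem 8.1]{IZ17}}]
The set $Z_{\pi_1,k}\cap Z_{\pi_2,k}$ is the union of the $Z_{\pi,k}$ with $\pi\preceq\pi_1$ and $\pi\preceq\pi_2$.
\end{cor}
\begin{proof}
By \eqref{eqn:main}, both sets consist of the $[L]$ with $\pi_L\preceq\pi_1$ and $\pi_L\preceq\pi_2$.
\end{proof}

Each component is also, as a set, a section of the Fano scheme by a coordinate subspace of Pl\"ucker space. Write $P_\sigma$ for the Pl\"ucker coordinate indexed by a subset $\sigma\subset\A$ of size $k+1$.

\begin{cor}
For a Cayley structure $\pi:\tau\to\Delta_l$, the set $Z_{\pi,k}$ is the zero locus in $\bF_k(X_\A)$ of those $P_\sigma$ for which $\sigma$ contains a point outside $\tau$ or two points in the same fiber of $\pi$.
\end{cor}
\begin{proof}
We have $P_\sigma([L])\neq0$ exactly when $(y_u)_{u\in\sigma}$ is a basis of the dual of $\widehat L$. Every linearly independent family of coordinate forms extends to such a basis. So the vanishing of the listed $P_\sigma$ is equivalent to \eqref{eqn:test}.
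\end{proof}

\end{document}
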